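\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Met}{\mathscr{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\Defn}[1]{{\boldmath\it\bfseries #1}}
\DeclareMathOperator{\Riem}{Riem}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ran}{ran}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumptionP}{Assumption P}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

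\title[Asymptotically hyperbolic manifolds without conformal infinity]{Fredholm theory on asymptotically hyperbolic manifolds without conformal infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Fredholm properties of geometric elliptic operators on complete manifolds that contain an essential subset and whose sectional curvatures tend to $-1$. No rate of convergence is assumed, and a conformal compactification need not exist. An operator, self-adjoint or not, is Fredholm on a weighted Sobolev or H\"older space if and only if its model on hyperbolic space is invertible on $L^2$ and the weight lies within the indicial radius of the $L^2$ weight. For invertible models we also describe the operator at every other weight. The results contain the Fredholm theorems of Allen, Isenberg, Lee, and Stavrov Allen and of Allen, Lee, and Maxwell, and show that the range of weights in those theorems is optimal.
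\end{abstract}

\maketitle

\section*{Introduction}

On a conformally compact asymptotically hyperbolic manifold, the weights for which a geometric elliptic operator is Fredholm are governed by its indicial roots. This was established by Mazzeo \cite{Mazzeo} for smooth compactifications, and by Lee \cite[Theorem C]{Lee} for self-adjoint operators and compactifications of class $C^2$. Allen, Isenberg, Lee, and Stavrov Allen \cite[Theorem 1.6]{WAH} showed that the Fredholm property persists in Lee's range of weights for their weakly asymptotically hyperbolic metrics, whose compactifications are Lipschitz. The most general theorem of this type known to us is due to Allen, Lee, and Maxwell \cite{ALM}, who treat Sobolev-class metrics with H\"older continuous compactifications. Neither of the last two theorems asserts that the range of weights is optimal, and in \cite{WAH} this question is explicitly left aside.

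Intrinsically, the natural hypothesis is that the sectional curvatures tend to $-1$ and that the manifold has a convex core, called an essential subset in \cite{BM}. Conformal compactifications have been constructed when the curvature converges exponentially fast \cite{Bahuaud, Gicquaud, HQS}. Without a rate there are $L^2$ lower bounds for particular Laplacians (see, for example, \cite{GJS}), but there need not be any conformal compactification.

The purpose of this paper is to prove both directions of Lee's theorem under this intrinsic hypothesis; see Theorems \ref{thm:classes} and \ref{thm:main}. For second-order operators on the Sobolev spaces $H^{2,p}_\delta$, nothing is assumed about the derivatives of the curvature. We also remove the assumption of self-adjointness, and we describe what happens outside the Fredholm range. The same proof applies to the metrics of \cite{WAH} and \cite{ALM}, and more generally to metrics whose compactifications are merely continuous. An example shows that the essential subset cannot be replaced by the condition that the injectivity radius tend to infinity.

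The proofs in \cite{Lee, WAH, ALM} patch the hyperbolic Green operator into coordinate neighborhoods of boundary points, and such neighborhoods are not available here. We show instead that a Liouville theorem for the model operator is equivalent to a mean value inequality whose kernel has compact support and small mass. This inequality involves only a ball of fixed radius, so it passes to the distant part of the manifold. Schur's test then gives an estimate in all weighted $L^p$ spaces at once.

Several ingredients come from elsewhere. Studying an operator through its limits at infinity is the method of limit operators; see \cite{SW}, as well as \cite{CNQ} for $L^2$ criteria that cover smooth asymptotically hyperbolic ends and \cite{BGIM} for H\"older spaces. The reduction of the model to an ordinary differential operator, and the description of non-Fredholm weights in the smooth case, go back to \cite{Mazzeo}. Convolution on the half-space, viewed as a group, is used in \cite{WAH} for a different purpose. Lemma \ref{lem:symmetry} uses the intertwining integral of Knapp and Stein \cite{KS}, and Lemma \ref{lem:waves} is in the spirit of Beurling's spectral analysis of bounded functions.

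\section{Statement of results}\label{sec:results}

Let $\bbH=\{(x,y)\in\bbR^n\times(0,\infty)\}$, $n\ge1$, carry the metric $\breve g=y^{-2}(|dx|^2+dy^2)$, and let $B_L$ be the geodesic ball of radius $L$ about $o=(0,1)$. Let $(M,g)$ be a complete, connected, noncompact Riemannian manifold of dimension $n+1$, and let $\rho\colon M\to(0,\infty)$ be a continuous function tending to zero at infinity.

For an integer $l\ge2$ and $\beta\in[0,1)$, we write $(g,\rho)\in\Met^{l,\beta}$ if $g$ is locally of class $C^{l,\beta}$ and each $z$ outside a compact set has a smooth embedding $\Phi_z\colon B_{L(z)}\to M$ with $\Phi_z(o)=z$, such that as $z\to\infty$ we have $L(z)\to\infty$ and
\begin{equation}\label{eq:class}
\Phi_z^*g\to\breve g\ \text{ in $W^{l,q}_\loc$ for all $q<\infty$},
\qquad
\frac{\Phi_z^*\rho}{\rho(z)}\to y\ \text{ in $C^0_\loc$}.
\end{equation}
If $\beta>0$ we also require $\Phi_z^*g$ to be bounded in $C^{l,\beta}(B_1)$.

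An \Defn{essential subset} is a compact domain $K_0$ with smooth convex boundary such that the sectional curvatures are negative on $M\smallsetminus\operatorname{int}K_0$ and the outward normal exponential map is a diffeomorphism from $\partial K_0\times[0,\infty)$ onto that set; see \cite{BM}.

\begin{theorem}\label{thm:classes}
We have $(g,\rho)\in\Met^{l,\beta}$ in each of the following cases.
\begin{enumerate}
\item\label{cl:intrinsic} The metric $g$ is smooth and has an essential subset $K_0$, and $\rho=e^{-d(\cdot,K_0)}$. The sectional curvatures tend to $-1$, and $|\nabla^j\Ric|\to0$ for $1\le j\le l-2$. If $\beta>0$, then $\nabla^{l-1}\Ric$ is also bounded.
\item\label{cl:weak} The metric $g$ is weakly $C^{l,\beta}$ asymptotically hyperbolic in the sense of \cite{WAH}, and $\rho$ is a smooth defining function.
\item\label{cl:cont} We have $\beta>0$, $M$ is the interior of a compact manifold $\overline M$ with smooth defining function $\rho$, and $\bar g=\rho^2g$ extends to a continuous metric on $\overline M$ with $|d\rho|_{\bar g}=1$ on $\partial M$. In the notation of \cite{WAH}, $\bar g\in C^{l,\beta}_2(M)$.
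\end{enumerate}
\end{theorem}

The conditions on derivatives in \eqref{cl:intrinsic} are vacuous when $l=2$ and $\beta=0$, and they always hold for Einstein metrics.

We consider the following operators. All bundles are complexified.

\begin{assumptionP}
The operator $P$ acts on sections of a nonzero subbundle $E$ of a tensor bundle, associated with an invariant subspace $F$ for $O(n+1)$, or for $SO(n+1)$ if $M$ is oriented. It is elliptic of order $m$, $1\le m\le l$. It is \Defn{geometric}: $Pu$ is a linear combination of contractions of products of one factor $\nabla^ju$, $j\le m$, with copies of $g$, $g^{-1}$, $\nabla^i\Riem$ for $i\le m-j-2$, and, in the oriented case, the volume form.
\end{assumptionP}

This is the class of geometric elliptic operators of \cite[Chapter 4]{Lee}. The formal adjoint $P^*$ also satisfies Assumption P. The same formula defines the \Defn{model} $\breve P$ on $\bbH$. Using the orthonormal frame $y\partial_{x^1},\dots,y\partial_{x^n},y\partial_y$, we regard sections over $\bbH$ as $F$-valued functions. Then
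\begin{equation}\label{eq:model}
\breve P=\sum_{|\gamma|+j\le m}a_{\gamma j}\,y^{|\gamma|}\partial_x^\gamma\,(y\partial_y)^j
\end{equation}
with constant matrices $a_{\gamma j}$, and $a_{0m}$ is invertible. Put
\[
I(s)=\sum_ja_{0j}s^j,\qquad \Sigma=\{\Re s:\det I(s)=0\},\qquad R=\operatorname{dist}(n/2,\Sigma).
\]
The zeros of $\det I$ are the characteristic exponents of \cite{Lee,WAH} shifted by the weight of $E$, so $R$ is the usual \Defn{indicial radius}. We call $\breve P$ \Defn{invertible} if it is an isomorphism $H^{m,2}(\bbH)\to L^2(\bbH)$.

The weighted Sobolev spaces $H^{k,p}_\delta$, the H\"older spaces $C^{k,\alpha}_\delta$, and the uniformly local spaces $X^{k,q}_\delta$ of \cite{GS} are defined in \S\ref{sec:spaces}. We write $P\colon\cX\to\cY$ for any one of the following maps, and attach to it a number $\nu$:
\begin{equation}\label{eq:maps}
\begin{aligned}
H^{k,p}_\delta&\to H^{k-m,p}_\delta, && m\le k\le l,\ \ 1<p<\infty, && \nu=\delta+n/p;\\
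X^{k,q}_\delta&\to X^{k-m,q}_\delta, && m\le k\le l,\ \ 1<q<\infty, && \nu=\delta;\\
C^{k,\alpha}_\delta&\to C^{k-m,\alpha}_\delta, && m<k+\alpha\le l+\beta,\ \ 0<\alpha<1, && \nu=\delta.
\end{aligned}
\end{equation}
In the next four statements, $(g,\rho)\in\Met^{l,\beta}$ and $P$ satisfies Assumption P.

\begin{theorem}\label{thm:main}
The map $P\colon\cX\to\cY$ is Fredholm if and only if $\breve P$ is invertible and
\[
|\nu-n/2|<R.
\]
In that case its kernel is the $L^2$ kernel of $P$, and its index is $\dim\ker_{L^2}P-\dim\ker_{L^2}P^*$, which is zero if $P$ is formally self-adjoint. If $\breve P$ is invertible, then $R>0$.
\end{theorem}

For self-adjoint $P$, invertibility of $\breve P$ is equivalent to the $L^2$ estimate near infinity that is assumed in \cite{Lee,WAH}; see Remark \ref{rem:L2}. Thus Theorem \ref{thm:main} contains \cite[Theorem 1.6]{WAH} and its converse. The remaining weights behave as follows.

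\begin{theorem}\label{thm:other}
Suppose that $\breve P$ is invertible, and consider $P\colon\cX\to\cY$.
\begin{enumerate}
\item If $\nu\notin\Sigma$ and $\nu>n/2+R$, the kernel is finite-dimensional and the range is closed and of infinite codimension.
\item If $\nu\notin\Sigma$ and $\nu<n/2-R$, the kernel is infinite-dimensional and the range is closed and of finite codimension.
\item If $\nu\in\Sigma$, the range is not closed.
\end{enumerate}
\end{theorem}

Both theorems come from a criterion that requires no assumption on $\breve P$. Let $\cN_\nu(\breve P)$ be the space of solutions of $\breve Pu=0$ on $\bbH$ for which $y^{-\nu}|u|$ is bounded.

\begin{theorem}\label{thm:criterion}
The map $P\colon\cX\to\cY$ has finite-dimensional kernel and closed range if and only if $\cN_\nu(\breve P)=0$. Its range has finite codimension if and only if $\cN_{n-\nu}(\breve P^*)=0$.
\end{theorem}

Applying Theorem \ref{thm:main} to $P-\lambda$ gives the essential spectrum.

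\begin{corollary}
The map $P-\lambda\colon\cX\to\cY$ fails to be Fredholm exactly when $\lambda$ is in the $L^2$ spectrum of $\breve P$, or is an eigenvalue of $I(s)$ for some $s$ with $|\Re s-n/2|\le|\nu-n/2|$.
\end{corollary}

For instance, in case \eqref{cl:intrinsic} of Theorem \ref{thm:classes}, the essential $L^p$ spectrum of the nonnegative Laplacian on functions is $\{s(n-s):|\Re s-n/2|\le n|1/p-1/2|\}$. For related results on hyperbolic space and on conformally compact manifolds, see \cite{CL,CR}.

The next proposition shows that our setting is strictly larger than the conformally compact one, and that a global hypothesis such as the essential subset is needed.

\begin{proposition}\label{prop:examples}\hfill
\begin{enumerate}
\item There is a $3$-manifold satisfying Theorem \ref{thm:classes}\eqref{cl:intrinsic} for all $l$ and $\beta$ whose metric is not uniformly equivalent to any conformally compact metric.
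\item There are a complete hyperbolic surface whose injectivity radius tends to infinity and a number $\lambda<1/4$ such that $\Delta+\lambda$ is not Fredholm on $L^2$, although its model is invertible. Here $\Delta=\operatorname{tr}\Hess$.
\end{enumerate}
\end{proposition}

The surface has infinite topology. We do not know whether finite topological type, together with an injectivity radius tending to infinity, can replace the essential subset.

Theorem \ref{thm:classes} and Proposition \ref{prop:examples} are proved in \S\ref{sec:metrics}, and Theorems \ref{thm:main}--\ref{thm:criterion} in \S\ref{sec:fredholm}. In \S\ref{sec:sobolev} we extend the latter to metrics that have only Sobolev regularity in the interior, a class that includes those of \cite{ALM}.

\section{Regularity classes}\label{sec:spaces}

Suppose that $(g,\rho)\in\Met^{l,\beta}$ and that $P$ satisfies Assumption P. We write $B(z,t)$ for geodesic balls, and say that a statement holds for \Defn{distant} $z$ if it holds outside a compact set.

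By \eqref{eq:class}, $B(z,t)\subset\Phi_z(B_{t+1})$ for distant $z$, and the distances $d(\Phi_z(w),\Phi_z(w'))$ converge locally uniformly to $d(w,w')$. Hence, for fixed $t$, the volume of $B(z,t)$ and the ratio $\rho(w)/\rho(z)$ for $w\in B(z,t)$ are bounded above and below by positive constants.

By a \Defn{profile} we mean a continuous function $\kappa\colon[0,\infty)\times(0,\infty)\to[0,\infty)$ that vanishes when its first argument is large. We set
\[
\hat\kappa(w)=\kappa\big(d(o,w),y(w)\big)\ \text{ on }\bbH,\qquad
\kappa[z,w]=\kappa\big(d(z,w),\rho(w)/\rho(z)\big)\ \text{ on }M\times M,
\]
and define the \Defn{mass} $\mass_\nu(\kappa)=\int_\bbH\hat\kappa\,y^\nu\,dV$. For every profile,
\begin{equation}\label{eq:profile}
\int_M\kappa[z,w]\,dV(w)\to\int_\bbH\hat\kappa\,dV\qquad\text{as }z\to\infty.
\end{equation}

If $M$ is oriented, a reflection in $x^1$ lets us assume that each $\Phi_z$ preserves orientation. We trivialize $\Phi_z^*E$ by applying the Gram--Schmidt process for $\Phi_z^*g$ to the standard frame. Then $P$ becomes an operator $P_z=\sum_{|\gamma|\le m}a_{z,\gamma}\partial^\gamma$ on $F$-valued functions. The coefficient $a_{z,\gamma}$ is a polynomial in the derivatives of $\Phi_z^*g$ of order at most $m-|\gamma|$, whose own coefficients are smooth functions of $\Phi_z^*g$. Since $\bigcap_qW^{j,q}_\loc$ is an algebra, the coefficients converge to those of $\breve P$:
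\begin{equation}\label{eq:coeff}
a_{z,\gamma}\to\breve a_\gamma\quad\text{in $W^{l-m+|\gamma|,q}_\loc$ for all $q<\infty$.}
\end{equation}
If $\beta>0$, they are also bounded in $C^{l-m+|\gamma|,\beta}(B_1)$.

For open $\Omega\subset M$, let $\|u\|_{W^{k,q}(\Omega)}=\sum_{j\le k}\|\nabla^ju\|_{L^q(\Omega)}$. Define $\|u\|_{C^{k,\alpha}(\Omega)}$ similarly, comparing the values of $\nabla^ku$ by parallel transport along curves in $\Omega$ of length at most $1$. In the ranges of \eqref{eq:maps}, these norms are locally equivalent to the Euclidean norms of $\Phi_z^*u$, uniformly in $z$. For $1\le p\le\infty$, put $\|U\|_{L^p_\delta}=\|\rho^{-\delta}U\|_{L^p(M)}$, and define $W^{k,q}_{p,\delta}$ by the norm
\[
\big\|\,z\mapsto\|u\|_{W^{k,q}(B(z,1))}\,\big\|_{L^p_\delta}.
\]
Then $H^{k,p}_\delta=W^{k,p}_{p,\delta}$ and $X^{k,q}_\delta=W^{k,q}_{\infty,\delta}$. The norm of $C^{k,\alpha}_\delta$ is $\sup_z\rho(z)^{-\delta}\|u\|_{C^{k,\alpha}(B(z,1))}$. Any other radius gives equivalent norms, as does the $\ell^p$ norm taken over a maximal separated net. In cases \eqref{cl:weak} and \eqref{cl:cont} of Theorem \ref{thm:classes}, $H^{k,p}_\delta$ and $C^{k,\alpha}_\delta$ are the spaces of \cite{WAH}. By \eqref{eq:coeff} and Sobolev embedding, the maps \eqref{eq:maps} are bounded.

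\begin{lemma}\label{lem:local}
Let $\cB^k$ denote $W^{k,q}$ or $C^{k,\alpha}$, with indices as in \eqref{eq:maps}.
\begin{enumerate}
\item If $u\in L^{q_1}_\loc$ for some $q_1>1$ and $Pu\in\cB^{k-m}_\loc$ weakly, then $u\in\cB^k_\loc$. For $0<t<t'$ there is $C$, independent of $z$ and $u$, such that
\[
\|u\|_{\cB^k(B(z,t))}\le C\big(\|Pu\|_{\cB^{k-m}(B(z,t'))}+\|u\|_{L^1(B(z,t'))}\big).
\]
\item There is $t_0>0$ such that $P$ has linear right inverses $G_z\colon L^q(B(z,t_0))\to W^{m,q}(B(z,t_0))$ whose norms are bounded independently of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is the interior $L^q$ and Schauder theory of elliptic systems; see \cite[Chapter 6]{Morrey} and \cite[Lemma 4.8]{Lee}. The constants depend on the ellipticity and on the norms of the coefficients, which are controlled by \eqref{eq:coeff} and the line following it for distant $z$, and by compactness otherwise.

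For the second part, rescale a small coordinate ball to unit size. The rescaled operator differs from its frozen principal part by an operator of uniformly small norm $W^{m,q}\to L^q$. Convolution with a fundamental solution and a Neumann series give $G_z$.
\end{proof}

The next lemma reduces all the maps \eqref{eq:maps} to the single family
\begin{equation}\label{eq:base}
P_0\colon W^{m,q}_{p,\delta}\to W^{0,q}_{p,\delta},\qquad 1<q<\infty,\quad 1\le p\le\infty,\quad \nu=\delta+n/p.
\end{equation}
For $H^{k,p}_\delta$ take $q=p$. For the other two scales take $p=\infty$, with $q$ arbitrary in the H\"older case.

\begin{lemma}\label{lem:reduction}
The maps $P_1=P\colon\cX\to\cY$ and $P_0$ have the same kernel, and their ranges have the same codimension. One range is closed if and only if the other is.
\end{lemma}

\begin{proof}
We have $\cY\subset W^{0,q}_{p,\delta}$. By Lemma \ref{lem:local}, the kernels agree and $\ran P_1=\cY\cap\ran P_0$.

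Choose a uniformly locally finite cover by balls $B(z_i,t_0/4)$ and a subordinate partition of unity $\psi_i$. Choose cutoffs $\chi_i$, uniformly smooth in the charts, that equal $1$ on $B(z_i,t_0/2)$ and are supported in $B(z_i,3t_0/4)$. The operator $Qf=\sum_i\chi_iG_{z_i}(\psi_if)$ is bounded from $W^{0,q}_{p,\delta}$ to $W^{m,q}_{p,\delta}$, and
\[
PQf=f+\mathcal Rf,\qquad \mathcal Rf=\sum_i[P,\chi_i]\,G_{z_i}(\psi_if).
\]
The section $G_{z_i}(\psi_if)$ is annihilated by $P$ within distance $t_0/8$ of the support of $d\chi_i$. Lemma \ref{lem:local} therefore shows that $\mathcal R\colon W^{0,q}_{p,\delta}\to\cY$ is bounded. It follows that $W^{0,q}_{p,\delta}=\ran P_0+\cY$ and $\ran P_0=\mathcal R^{-1}(\ran P_1)$. Together with the first paragraph, these identities prove the lemma.
\end{proof}

Let $P_0^*$ be the map \eqref{eq:base} for $P^*$ with the dual indices $(q',p',-\delta)$. The number attached to it is $-\delta+n/p'=n-\nu$.

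\begin{lemma}\label{lem:duality}
The range of $P_0$ is closed if and only if that of $P_0^*$ is. In that case the dimension of the kernel of each map equals the codimension of the range of the other.
\end{lemma}

\begin{proof}
By symmetry we may assume $p<\infty$. The space $W^{0,q}_{p,\delta}$ is a weighted $\ell^p$ sum of $L^q$ spaces, so its dual is $W^{0,q'}_{p',-\delta}$. Regard $P_0$ as an unbounded operator on $W^{0,q}_{p,\delta}$. It is closed by Lemma \ref{lem:local}, and compactly supported sections form a core. The domain of its adjoint thus consists of those $v\in W^{0,q'}_{p',-\delta}$ for which $P^*v$ lies weakly in the same space. By Lemma \ref{lem:local} again, the adjoint is $P_0^*$. The lemma is now the closed range theorem \cite[Theorem IV.5.13]{Kato}.
\end{proof}

\section{Properties of the metrics}\label{sec:metrics}

\begin{proof}[Proof of Theorem \ref{thm:classes}, cases \eqref{cl:weak} and \eqref{cl:cont}]
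Let $z$ have coordinates $(\theta_0,\rho_0)$ in one of finitely many boundary charts. Since $|d\rho|_{\bar g}=1$ on $\partial M$, an affine change of coordinates that preserves $\rho$, with uniformly bounded linear part and inverse, arranges that $\bar g_{ab}=\delta_{ab}$ at the boundary point $(\theta_0,0)$. Write $(\tilde\theta_0,\rho_0)$ for the new coordinates of $z$, and set
\begin{equation}\label{eq:affine}
\Phi_z(x,y)=(\tilde\theta_0+\rho_0x,\rho_0y).
\end{equation}
Then $\Phi_z^*\rho=\rho(z)y$, and the components of $\Phi_z^*g$ are $y^{-2}\,\bar g_{ab}\circ\Phi_z$. They converge to those of $\breve g$ locally uniformly because $\bar g$ is continuous. They are locally bounded in $C^{l,\beta}$ because $\bar g\in C^{l,\beta}_2(M)$. If $\beta>0$, interpolation gives convergence in $C^l_\loc$. In case \eqref{cl:weak} with $\beta=0$, the derivatives of $\bar g_{ab}\circ\Phi_z$ of orders $1,\dots,l$ are $O(\rho_0)$ by \cite[Lemma 2.3]{WAH}, with the same conclusion.
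\end{proof}

For the intrinsic case we need the following lemma. Let $r=d(\cdot,K_0)$.

\begin{lemma}\label{lem:inj}
If $K_0$ is an essential subset and the sectional curvatures tend to $-1$, then $|\Hess r-(g-dr^2)|\to0$ and the injectivity radius tends to infinity.
\end{lemma}

\begin{proof}
The shape operator $S$ of the level sets of $r$ satisfies $S'+S^2=\mathcal K$ and $S(0)\ge0$, where $\mathcal K$ is positive and tends uniformly to the identity. Riccati comparison shows that $S\ge0$ and that $S$ tends uniformly to the identity. This is the first claim.

Fix $L$ so large that $S\ge\frac12$ where $r\ge L$. At a point with $r\ge4L$, the exponential map is a local diffeomorphism on the ball of radius $3L$, because the curvature is negative along the geodesics in question. Every loop of length less than $2L$ based at such a point therefore lifts to a path starting at the origin of the tangent space. In a continuous family of such loops, the property that the lift is closed is both open and closed.

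Suppose that the injectivity radius at a distant point $z$ is less than $L$. By Klingenberg's lemma there is a nonconstant geodesic loop $c$ at $z$ of length less than $2L$. Its lift is a straight segment and is not closed. In normal coordinates $(\theta,r)$, the maps $\pi_t(\theta,r)=(\theta,\min(r,t))$ do not increase length. As $t$ decreases from $r(z)+L$ to $4L$, the loops $\pi_t\circ c$ deform $c$ to a loop in $\{r=4L\}$ of length at most $2Le^{-(r(z)-5L)/2}$. When $r(z)$ is large, this is less than the injectivity radius on that compact level set, so the lift of the final loop is closed. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}, case \eqref{cl:intrinsic}]
It suffices to show that, for each fixed $L\ge2$, every sequence $z_i\to\infty$ has a subsequence with embeddings of $B_L$ satisfying \eqref{eq:class} on that ball, with a $C^{l,\beta}(B_1)$ bound independent of $L$ and of the sequence. A diagonal argument then gives the family $\Phi_z$.

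By Lemma \ref{lem:inj} and Rauch comparison, $(M,g,z_i)$ converges to $(\bbH,\breve g,o)$ in the pointed Gromov--Hausdorff sense. The curvature is bounded and the injectivity radius is bounded below. The Cheeger--Gromov theorem \cite[Chapter 11]{Petersen} thus gives, along a subsequence, $C^{2,\alpha}$ embeddings $\Psi_i\colon\overline B_{L+3}\to M$ with $\Psi_i(o)=z_i$ and $\Psi_i^*g\to\breve g$ in $C^{1,\alpha}$.

The functions $h=(x^1,\dots,x^n,y^n)$ are global harmonic coordinates on $\bbH$. Let $h_i$ be $\Psi_i^*g$-harmonic on $B_{L+3}$ with boundary values $h$. By Schauder estimates, $h_i\to h$ in $C^{2,\alpha}$. Add constants so that $h_i(o)=h(o)$, and put $\Phi_i=\Psi_i\circ h_i^{-1}\circ h$ on $B_{L+2}$. For large $i$ this is a smooth embedding. The metrics $g_i=\Phi_i^*g$ tend to $\breve g$ in $C^1$, and $h$ is harmonic for each of them. In the coordinates $h$, both $g_i$ and $\breve g$ satisfy
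\begin{equation}\label{eq:ricci}
g^{cd}\partial_c\partial_d\,g_{ab}=Q_{ab}(g,\partial g)+2ng_{ab}-2\mathcal E_{ab},\qquad \mathcal E=\Ric+ng,
\end{equation}
where $Q$ is quadratic in $\partial g$.

Since $\mathcal E\to0$ uniformly, subtracting the two equations and applying interior estimates gives $g_i\to\breve g$ in $W^{2,q}_\loc$ for all $q$. Suppose that convergence holds in $W^{j,q}_\loc$ for all $q$, with $2\le j<l$. The hypothesis on $\nabla^i\Ric$ for $i\le j-1$ shows that the right side of \eqref{eq:ricci} converges in $W^{j-1,q}_\loc$, so $g_i$ converges in $W^{j+1,q}_\loc$. Thus $g_i\to\breve g$ in $W^{l,q}_\loc$. If $\nabla^{l-1}\Ric$ is bounded, one more application of \eqref{eq:ricci}, on $B_2$, bounds $g_i$ in $W^{l+1,q}(B_{3/2})$ for large $i$, independently of $L$. This gives the $C^{l,\beta}$ bound.

Finally, $f_i=\rho(z_i)/\Phi_i^*\rho$ satisfies $f_i(o)=1$ and $|df_i|_{g_i}=f_i$. By Lemma \ref{lem:inj}, $\Hess_{g_i}f_i=f_i(g_i+o(1))$. A subsequence converges in $C^1_\loc$ to a solution of $\Hess f=f\breve g$ with $f(o)=|df(o)|=1$. Such a solution is determined by $df(o)$, and $1/y$ is one of them. After composing $\Phi_i$ with a rotation about $o$, we obtain $f=1/y$.
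\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
(1) On the open solid torus take a metric that for $r\ge1$ equals
\[
g=dr^2+e^{2r+2\sqrt r}\,d\theta_1^2+e^{2r-2\sqrt r}\,d\theta_2^2 .
\]
The sectional curvatures are $-1+O(r^{-1/2})$, all covariant derivatives of the curvature tend to zero, and $\{r\le r_0\}$ is an essential subset for large $r_0$. The closed form $d\theta_1$ is not exact on any neighborhood of infinity. It is square integrable on the end, since $|d\theta_1|^2dV=e^{-2\sqrt r}\,dr\,d\theta_1\,d\theta_2$.

No such form $\omega$ exists for a conformally compact metric in dimension $3$. Indeed, on a collar $\partial M\times(0,\epsilon)$, the restrictions of $\omega$ to the slices $\{\rho=c\}$ represent a fixed nonzero cohomology class. Their $L^2$ norms for a fixed metric on $\partial M$ are therefore bounded below, and $\int|\omega|^2dV\ge C^{-1}\int_0^\epsilon d\rho/\rho=\infty$.

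(2) Let $X_0$ be a complete hyperbolic pair of pants with three funnels. If its boundary geodesics are short, there is $f\in C^\infty_c(X_0)$ with $\int|df|^2<\frac18\int f^2$: take $f=1$ on the convex core, which has area $2\pi$, and cut off in the funnels. Let $D$ be a Schottky fundamental domain, whose side pairings $a,b$ freely generate $\pi_1X_0$. Connected covers of $X_0$ correspond to Schreier graphs of this group, with one copy of $D$ for each vertex.

By residual finiteness, there are finite quotients whose Cayley graphs $G_1,G_2,\dots$ have girth tending to infinity. For each $j$ choose an edge of $G_j$ and an edge of $G_{j+1}$, both labelled $a$ if $j$ is even and $b$ if $j$ is odd, and exchange their terminal vertices. The resulting Schreier graph $G$ is connected, because each deleted edge lies on a cycle with a single label from which no other edge was deleted.

Let $j$ be the largest index met by an embedded cycle of $G$. The cycle either lies in $G_j$ or contains a path in $G_j$ that joins the ends of a deleted edge without using it. Its length is thus at least the girth of $G_j$ minus one. Hence $G$ has finitely many embedded cycles of each length.

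Let $X$ be the corresponding cover. A geodesic loop in $X$ of length at most $L$ projects into a fixed compact subset of $X_0$. It also traces a homotopically nontrivial closed path of bounded length in $G$, which must meet one of finitely many embedded cycles. These loops therefore stay in a compact set, and the injectivity radius of $X$ tends to infinity.

Lift $f$ to the copies of $D$ indexed by $G_j$, and cut it off near the at most four sides that correspond to deleted edges. The integrals of $|df|^2$ and $f^2$ are multiplied by $|G_j|$, up to bounded errors. We obtain infinitely many disjointly supported functions with Rayleigh quotient less than $1/8$. The bottom $\lambda$ of the essential spectrum of $-\Delta$ is therefore at most $1/8$, whereas the spectrum on the hyperbolic plane is $[1/4,\infty)$.
\end{proof}

\section{The model operator}\label{sec:model}

We identify $w=(a,b)\in\bbH$ with the isometry $(x,y)\mapsto(a+bx,by)$. This makes $\bbH$ a group with identity $o$, and $y$ is a homomorphism. Direct computation gives
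\begin{equation}\label{eq:haar}
dV(w'w)=y(w)^{-n}\,dV(w')\ \text{ for fixed $w$},\qquad dV(w^{-1})=y(w)^n\,dV(w).
\end{equation}
The operator $\breve P$ commutes with all orientation-preserving isometries, and in particular with $u\mapsto u\circ w$. Interior estimates therefore give, for solutions of $\breve Pu=0$,
\begin{equation}\label{eq:interior}
|y^{|\gamma|}\partial^\gamma u|(w)\le C_\gamma\sup_{B(w,1)}|u|,
\end{equation}
where $\partial^\gamma$ is any derivative in $(x,y)$. We abbreviate $\cN_\nu=\cN_\nu(\breve P)$.

Let $\iota(x,y)=(-x^1,x^2,\dots,x^n,y)/(|x|^2+y^2)$, an orientation-preserving isometry. For $v\in F$ we have
\begin{equation}\label{eq:poisson}
\iota^*(y^sv)=\Big(\frac{y}{|x|^2+y^2}\Big)^s\tau(x/y)\,v,
\end{equation}
where $\tau$ is a smooth function on $\bbR^n$ with values in the unitary group of $F$.

\begin{lemma}\label{lem:symmetry}
We have $\det I(s)=\det I(n-s)$. Consequently $\Sigma$ is symmetric about $n/2$ and is the same for $\breve P$ and $\breve P^*$.
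\end{lemma}

\begin{proof}
For real $s>n/2$, the integral of \eqref{eq:poisson} over $x\in\bbR^n$ is $y^{n-s}c(s)v$, where
\[
c(s)=\int_{\bbR^n}(1+|x|^2)^{-s}\tau(x)\,dx .
\]
The operator $\breve P$ commutes with $\iota^*$ and with horizontal translations, and $\breve P(y^sv)=y^sI(s)v$. Differentiating under the integral gives $I(n-s)c(s)=c(s)I(s)$. As $s\to\infty$, the quotient of $c(s)$ by $\int(1+|x|^2)^{-s}dx$ tends to $\tau(0)$, so $c(s)$ is invertible for large $s$. The polynomials $\det I(s)$ and $\det I(n-s)$ thus agree. Since the formal adjoint of $y\partial_y$ is $n-y\partial_y$, the indicial polynomial of $\breve P^*$ is $I(n-\bar s)^*$, and the last claim follows.
\end{proof}

By a \Defn{plane wave} we mean a nonzero solution of the form $e^{ix\cdot\xi}f(y)$ with $\xi\in\bbR^n$.

\begin{lemma}\label{lem:waves}
If $\cN_\nu\ne0$, then $\cN_\nu$ contains a plane wave.
\end{lemma}

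\begin{proof}
Let $0\ne u\in\cN_\nu$, and take Fourier transforms in $x$. A bounded function whose transform is supported at a single point $\xi$ is a constant multiple of $e^{ix\cdot\xi}$. We may therefore assume that the support of $\hat u(\cdot,y_0)$ contains some $\xi_0\ne0$, for some $y_0$.

For $j\ge2$ choose $\phi_j$ with $\hat\phi_j\in C_c^\infty(\{|\xi-\xi_0|<|\xi_0|/j\})$ and $\hat\phi_j=1$ near $\xi_0$. The convolution $u_j=\phi_j*u$ in $x$ is a nonzero element of $\cN_\nu$. Choose $w_j$ at which $y^{-\nu}|u_j|$ is at least half of its supremum. A constant multiple $v_j$ of $u_j\circ w_j$ then satisfies
\[
|v_j|\le y^\nu,\qquad |v_j(o)|\ge\tfrac12,\qquad \operatorname{supp}\hat v_j(\cdot,y)\subset\{|\xi-\xi_j|\le|\xi_j|/j\},
\]
where $\xi_j=y(w_j)\xi_0$. By Bernstein's inequality and \eqref{eq:interior},
\[
\tfrac12\le\|v_j(\cdot,1)\|_{L^\infty}\le C|\xi_j|^{-1}\|\partial_xv_j(\cdot,1)\|_{L^\infty}\le C'|\xi_j|^{-1}.
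\]
Along a subsequence, then, $\xi_j\to\xi$ and $v_j$ converges in $C^\infty_\loc$ to some nonzero $v\in\cN_\nu$. For each $y$ the convergence is bounded, so $\hat v(\cdot,y)$ is supported at $\xi$. Hence $v$ is a plane wave.
\end{proof}

\begin{proposition}\label{prop:threshold}
There is $\nu_*=\nu_*(\breve P)\in\Sigma$, with $\nu_*\ge n/2-R$, such that
\[
\cN_\nu=0\quad\Longleftrightarrow\quad \nu>\nu_*\ \text{ and }\ \nu\notin\Sigma .
\]
Moreover, one plane wave belongs to $\cN_\nu$ for all $\nu<\nu_*$.
\end{proposition}

\begin{proof}
Plane waves with $\xi=0$ solve the Euler equation $I(y\partial_y)f=0$. The space $\cN_\nu$ contains one if and only if $\nu\in\Sigma$.

Suppose that a plane wave with $\xi\ne0$ lies in some $\cN_\nu$. Applying \eqref{eq:interior} to $x$-derivatives shows that $f$ decays faster than every power of $y$ as $y\to\infty$. By \eqref{eq:model}, $f$ solves an ordinary differential system with a regular singular point at $y=0$ and indicial polynomial $I(s)$. Its Frobenius expansion \cite[Chapter 4]{CodLev} shows that the number
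\[
a(f)=\sup\{\nu':f=O(y^{\nu'})\text{ as }y\to0\}
\]
belongs to $\Sigma$. The wave lies in $\cN_{\nu'}$ for all $\nu'<a(f)$ and for no $\nu'>a(f)$. Let $\nu_*$ be the largest value of $a(f)$ among all such waves, or $-\infty$ if there are none. In view of Lemma \ref{lem:waves}, it remains only to prove that $\nu_*\ge n/2-R$.

By Lemma \ref{lem:symmetry} there are $s$ and $v\ne0$ with $I(s)v=0$ and $a:=\Re s=n/2+R$. Let $u$ be the convolution in $x$ of the solution \eqref{eq:poisson} with a function in $C^\infty_c(\{|x|<1\})$, chosen so that $u\ne0$. Since the norm of \eqref{eq:poisson} decreases in $|x|$, for $0<\epsilon<1$ we have
\[
|u|\le Cy^a\int_{|x|<1}(y+|x|)^{-2a}\,dx\le Cy^{n-a-\epsilon}\int_{|x|<1}|x|^{\epsilon-n}\,dx .
\]
Thus $\cN_{n/2-R-\epsilon}\ne0$. For small $\epsilon$ this exponent is not in $\Sigma$, so it is at most $\nu_*$.
\end{proof}

The next lemma converts the Liouville property into a statement on a bounded set.

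\begin{lemma}\label{lem:meanvalue}
Suppose that $\cN_\nu=0$ and $\epsilon>0$. There are $L>4$ and a profile $\kappa$, vanishing when its first argument is at least $L$, such that $\mass_\nu(\kappa)\le\epsilon$ and
\[
\|v\|_{L^1(B_3)}\le\int_\bbH\hat\kappa\,|v|\,dV
\]
for every solution of $\breve Pv=0$ on $B_{L+1}$.
\end{lemma}

\begin{proof}
Let $\eta>0$. There is $L_0$ such that every solution on $B_{L_0+1}$ satisfies
\[
|v(o)|\le\eta\sup_{\overline B_{L_0}}y^{-\nu}|v|.
\]
Otherwise \eqref{eq:interior} would give a sequence of solutions on growing balls that converges to a nonzero element of $\cN_\nu$. Apply the Hahn--Banach and Riesz theorems to each component of $v\mapsto v(o)$, and add the total variations of the resulting measures. This gives a positive measure $\mu$ on $\overline B_{L_0}$ such that, for all these solutions,
\[
|v(o)|\le\int|v|\,d\mu,\qquad \int y^\nu\,d\mu\le\eta\dim F .
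\]

Let $L=L_0+4$, and fix a continuous $\chi\ge0$, supported in $B_4$ and equal to $1$ on $B_3$. Given a solution $v$ on $B_{L+1}$, apply the last inequality to $v\circ w'$ and integrate against $\chi(w')\,dV(w')$. By \eqref{eq:haar},
\[
\|v\|_{L^1(B_3)}\le\iint\chi(w')\,|v(w'w)|\,dV(w')\,d\mu(w)=\int k\,|v|\,dV,
\]
where $k(w'')=\int\chi(w''w^{-1})\,y(w)^n\,d\mu(w)$. The function $k$ is continuous and supported in $B_L$, and
\[
\int k\,y^\nu\,dV=\int\chi\,y^\nu\,dV\cdot\int y^\nu\,d\mu\le C\eta
\]
with $C$ independent of $\eta$.

The group $SO(n)$, acting on $x$, preserves the space of solutions. We may thus replace $k$ by its $SO(n)$ average, and then by twice its $O(n)$ average, which is no smaller. The result depends only on $|x|$ and $y$. It is therefore a continuous function of $(d,t)=(d(o,w),y(w))$ on the set $\{d\ge|\log t|\}$. Extend it to a profile by replacing $d$ with $\max(d,|\log t|)$, and take $\eta=\epsilon/2C$.
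\end{proof}

Conversely, a failure of the Liouville property rules out every weighted estimate. Fix $1<q<\infty$, and for $\sigma\in\bbR$ and $t>0$ define the local Bessel potential norm
\[
[v]_{\sigma,t}(w)=\|v\circ w\|_{H^{\sigma,q}(B_t)}.
\]

\begin{lemma}\label{lem:weyl}
Let $1\le p\le\infty$ and $\nu=\delta+n/p$. If $\cN_\nu\ne0$, there is no constant $C$ such that
\begin{equation}\label{eq:modelestimate}
\big\|y^{-\delta}[v]_{\sigma,1/2}\big\|_{L^p(\bbH)}\le C\big\|y^{-\delta}[\breve Pv]_{\sigma-m,2}\big\|_{L^p(\bbH)}\quad\text{for all }v\in C^\infty_c(\bbH).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:modelestimate} holds, and let $v=e^{ix\cdot\xi}f(y)$ with $f\in C_c^\infty(0,\infty)$. The local norms of $v$ and $\breve Pv$ depend only on $y$. Let $0\ne\psi\in C_c^\infty(\bbR^n)$ and $v_\Lambda=\psi(x/\Lambda)v$. The local norms of $v_\Lambda$ and $\breve Pv_\Lambda$ equal $|\psi(x/\Lambda)|$ times those of $v$ and $\breve Pv$, up to errors that are $O(\Lambda^{-1})$ and are supported where $|x|\le C\Lambda$ and $|\log y|\le C$. Apply \eqref{eq:modelestimate} to $v_\Lambda$, divide by $\Lambda^{n/p}$, and let $\Lambda\to\infty$. This gives
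\begin{equation}\label{eq:oned}
\big\|y^{-\nu}[v]_{\sigma,1/2}\big\|_{L^p(dy/y)}\le C\big\|y^{-\nu}[\breve Pv]_{\sigma-m,2}\big\|_{L^p(dy/y)} .
\end{equation}

Now take $v=\chi(J^{-1}\log y)\,u$, where $u$ is a plane wave, $J\ge1$, and $\chi\in C^\infty_c(-2,2)$ equals $1$ on $[-1,1]$. By \eqref{eq:interior}, $[\breve Pv]_{\sigma-m,2}(w)\le CJ^{-1}\sup_{B(w,3)}|u|$, and the left side vanishes for $|\log y|>2J+2$.

If $\nu\in\Sigma$, choose $u=y^su_0$ with $\Re s=\nu$. The left side of \eqref{eq:oned} is then at least $cJ^{1/p}$ and the right side is at most $CJ^{1/p-1}$. If $\nu\notin\Sigma$, then $\nu<\nu_*$, and Proposition \ref{prop:threshold} gives a plane wave with $y^{-\nu}|u|\le C\min(y^\epsilon,y^{-\epsilon})$. The left side is then bounded below and the right side is $O(J^{-1})$. In both cases we reach a contradiction as $J\to\infty$.
\end{proof}

\section{Fredholm results}\label{sec:fredholm}

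We now study the map \eqref{eq:base}. Put
\[
Nu(z)=\|u\|_{W^{m,q}(B(z,1))},\qquad N'f(z)=\|f\|_{L^q(B(z,1))},
\]
so that the norms on its domain and target are $\|u\|=\|Nu\|_{L^p_\delta}$ and $\|f\|'=\|N'f\|_{L^p_\delta}$. The following properties hold with $\sigma=m$, by \eqref{eq:class}, \eqref{eq:coeff}, and Lemma \ref{lem:local}. We keep the letter $\sigma$ because other values occur in \S\ref{sec:sobolev}.
\begin{enumerate}
\item[(N1)] There is $C_0$ such that for each $L$, for distant $z$, and for all $w\in B_L$,
\[
C_0^{-1}[\Phi_z^*u]_{\sigma,1/2}(w)\le Nu(\Phi_z(w))\le C_0[\Phi_z^*u]_{\sigma,2}(w).
\]
The same holds for $N'$, with $\sigma-m$ in place of $\sigma$.
\item[(N2)] For each $L$, $P_z\to\breve P$ in norm as operators $H^{\sigma,q}(B_L)\to H^{\sigma-m,q}(B_L)$.
\item[(N3)] For each compact $K$ there are a smooth compact domain $K'$ and a constant $C$ with $\sup_KNu\le C(\|Pu\|'+\|u\|_{H^{\sigma-1,q}(K')})$.
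\end{enumerate}

\begin{lemma}\label{lem:transfer}
Suppose that $\cN_\nu=0$. There are a profile $\kappa$ with $\mass_\nu(\kappa)<1/2$, a compact set $K$, and constants $C,L_1$ such that
\begin{equation}\label{eq:transfer}
Nu(z)\le\int_M\kappa[z,w]\,Nu(w)\,dV(w)+C\int_{B(z,L_1)}N'(Pu)\,dV
\end{equation}
for all $z\notin K$ and all $u\in H^{\sigma,q}_\loc$.
\end{lemma}

\begin{proof}
Interior estimates for $\breve P$ give a constant $C_1$ such that solutions of $\breve Pv=0$ satisfy
\[
[v]_{\sigma,2}(o)\le C_1\|v\|_{L^1(B_3)},\qquad |v(w)|\le C_1[v]_{\sigma,1/2}(w).
\]
Let $C_2=C_0^2C_1^2$. Take $L$ and $\kappa_0$ from Lemma \ref{lem:meanvalue} with $\mass_\nu(\kappa_0)\le1/(8C_2)$, and let $L_1=L+5$. Let $\kappa=2C_2\kappa_0+\eta\kappa_1$, where $\kappa_1$ is a profile equal to $1$ when its first argument is at most $L_1$, and $\eta>0$ is so small that $\mass_\nu(\kappa)<1/2$.

If the lemma fails for this $\kappa$, there are $z_i\to\infty$ and $u_i$ with
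\begin{equation}\label{eq:contra}
1=Nu_i(z_i)>\int_M\kappa[z_i,w]\,Nu_i(w)\,dV(w)+i\int_{B(z_i,L_1)}N'(Pu_i)\,dV .
\end{equation}
In particular $\int_{B(z_i,L_1)}Nu_i\,dV\le1/\eta$. By (N1), the functions $v_i=\Phi_{z_i}^*u_i$ are bounded in $H^{\sigma,q}(B_{L+3})$, and $P_{z_i}v_i\to0$ in $H^{\sigma-m,q}(B_{L+3})$. By (N2), $\breve Pv_i\to0$ in the same space. Rellich's lemma and the interior estimate for $\breve P$ show that a subsequence converges in $H^{\sigma,q}(B_{L+2})$ to a solution $v$ of $\breve Pv=0$.

Using (N1) twice, together with Lemma \ref{lem:meanvalue} and Fatou's lemma, we obtain
\begin{align*}
1\le C_0[v]_{\sigma,2}(o)\le C_0C_1\int\hat\kappa_0\,|v|\,dV
&\le C_2\int\hat\kappa_0(w)\,\liminf_iNu_i(\Phi_{z_i}(w))\,dV(w)\\
&\le C_2\liminf_i\int_M\kappa_0[z_i,w]\,Nu_i(w)\,dV(w).
\end{align*}
By \eqref{eq:contra}, the last expression is at most $1/2$, a contradiction.
\end{proof}

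For a profile $\kappa$ and a compact set $K$, define an operator on functions by
\[
TU(z)=\mathbf 1_{M\smallsetminus K}(z)\int_M\kappa[z,w]\,U(w)\,dV(w).
\]

\begin{lemma}\label{lem:schur}
If $\mass_\nu(\kappa)<1/2$ and $\nu=\delta+n/p$, then $T$ has norm at most $1/2$ on $L^p_\delta$ for all sufficiently large $K$.
\end{lemma}

\begin{proof}
Write $t=\rho(w)/\rho(z)$. The kernel of $\rho^{-\delta}T\rho^\delta$ is bounded by
\[
\kappa[z,w]\,t^\delta=\big(\kappa[z,w]\,t^\nu\big)^{1/p'}\big(\kappa[z,w]\,t^{\nu-n}\big)^{1/p}.
\]
By \eqref{eq:profile}, $\int\kappa[z,w]\,t^\nu\,dV(w)\to\mass_\nu(\kappa)$ as $z\to\infty$. Exchanging the roles of $z$ and $w$ in \eqref{eq:profile}, we find that as $w\to\infty$,
\[
\int_M\kappa[z,w]\,t^{\nu-n}\,dV(z)\to\int_\bbH\kappa\big(d(o,z),1/y(z)\big)\,y(z)^{n-\nu}\,dV(z).
\]
The substitution $z\mapsto z^{-1}$ and \eqref{eq:haar} show that this limit also equals $\mass_\nu(\kappa)$. When $K$ is large, both $z$ and $w$ are distant on the support of the kernel of $T$, so both integrals are less than $1/2$. H\"older's inequality and Fubini's theorem (Schur's test) complete the proof. For $p=\infty$ or $p=1$, only one of the two bounds is needed.
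\end{proof}

\begin{proposition}\label{prop:upper}
For $1\le p\le\infty$, the following are equivalent:
\begin{enumerate}
\item $\cN_\nu(\breve P)=0$.
\item $P_0$ has finite-dimensional kernel and closed range.
\item There are $C$ and a compact set $K$ such that $\|u\|\le C\|Pu\|'$ for all $u$ in the domain of $P_0$ with compact support in $M\smallsetminus K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1). Enlarge the set $K$ of Lemma \ref{lem:transfer} so that Lemma \ref{lem:schur} applies. Taking $L^p_\delta$ norms in \eqref{eq:transfer} gives $\|u\|\le\frac12\|u\|+C\|Pu\|'+C\sup_KNu$. By (N3),
\[
\|u\|\le C\big(\|Pu\|'+\|u\|_{H^{\sigma-1,q}(K')}\big).
\]
The restriction map from the domain of $P_0$ to $H^{\sigma-1,q}(K')$ is compact, so (2) follows.

Assume (2); we argue as in \cite[Proposition 5.2]{WAH}. As the kernel is finite-dimensional, there is a compact $K_1$ such that $\|v\|\le C\|\mathbf 1_{K_1}Nv\|_{L^p_\delta}$ for all $v$ in the kernel. Suppose that $Nu=0$ on $K_1$. Since the range is closed, there is $v$ in the kernel with $\|u-v\|\le C\|Pu\|'$. Then $\|v\|\le C\|\mathbf 1_{K_1}N(u-v)\|_{L^p_\delta}\le C\|u-v\|$, and (3) follows.

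Assume (3), and let $v\in C^\infty_c(\bbH)$. For distant $z$, apply (3) to the section $u$ supported in the image of $\Phi_z$ with $\Phi_z^*u=v$. Multiply by $\rho(z)^\delta$ and let $z\to\infty$. By (N1), (N2), and \eqref{eq:class}, we obtain \eqref{eq:modelestimate} with a constant independent of $v$. Lemma \ref{lem:weyl} gives (1).
\end{proof}

\begin{lemma}\label{lem:kernel}
Suppose that $\cN_\nu=0$ for all $\nu$ in an open interval $\mathcal I$. Then the kernel of $P_0$ is the same for all $(q,p,\delta)$ with $\delta+n/p\in\mathcal I$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local} the kernel does not depend on $q$, so we fix $q$. Given $\nu_0\in\mathcal I$, take $\kappa$ from Lemma \ref{lem:transfer}. Then $\mass_\nu(\kappa)<1/2$ for all $\nu$ in a neighborhood of $\nu_0$. Let $(p_1,\delta_1)$ and $(p_2,\delta_2)$ be pairs whose values of $\nu$ lie in this neighborhood. Choose $K$ so that \eqref{eq:transfer} holds and $T$ has norm at most $1/2$ on both $L^{p_1}_{\delta_1}$ and $L^{p_2}_{\delta_2}$.

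If $Pu=0$ and $U=Nu\in L^{p_1}_{\delta_1}$, then $U\le TU+\mathbf 1_KU$. Since $T$ preserves positivity and $T^jU\to0$ in $L^{p_1}_{\delta_1}$, iteration gives $U\le\sum_{j\ge0}T^j(\mathbf 1_KU)$ almost everywhere. The series converges in $L^{p_2}_{\delta_2}$. By symmetry the two kernels agree. The kernel thus depends only on $\nu$ and is locally constant on $\mathcal I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Lemma \ref{lem:reduction} it suffices to consider $P_0$. The first claim is Proposition \ref{prop:upper}. A range of finite codimension is closed, so by Lemma \ref{lem:duality} the second claim is Proposition \ref{prop:upper} applied to $P_0^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:criterion}, Lemma \ref{lem:symmetry}, and Proposition \ref{prop:threshold}, the map is Fredholm if and only if
\[
\nu\notin\Sigma,\qquad \nu_*(\breve P)<\nu<n-\nu_*(\breve P^*).
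\]
Both thresholds are at least $n/2-R$, so these conditions imply $|\nu-n/2|<R$. Both thresholds are then elements of $\Sigma$ smaller than $n/2+R$, so they equal $n/2-R$. Consequently the map is Fredholm if and only if $|\nu-n/2|<R$ and
\begin{equation}\label{eq:star}
R>0,\qquad \nu_*(\breve P)=\nu_*(\breve P^*)=n/2-R .
\end{equation}

Apply this to $M=\bbH$, which is covered by Theorem \ref{thm:classes}, with $p=2$ and $\delta=0$. We find that \eqref{eq:star} holds exactly when $\breve P\colon H^{m,2}\to L^2$ is Fredholm. The $L^2$ kernels of $\breve P$ and $\breve P^*$ are invariant under translations. Since the translates of an $L^2$ function tend weakly to zero, these kernels are either zero or infinite-dimensional. Thus \eqref{eq:star} is equivalent to invertibility of $\breve P$.

Under \eqref{eq:star}, Lemma \ref{lem:kernel} applies to $P$ and $P^*$ with $\mathcal I=(n/2-R,n/2+R)$. It identifies the kernels of $P_0$ and $P_0^*$ with the $L^2$ kernels, and Lemmas \ref{lem:reduction} and \ref{lem:duality} give the index.
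\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:other}]
The first two claims follow from Theorem \ref{thm:criterion}, Proposition \ref{prop:threshold}, and \eqref{eq:star}.

Let $\nu\in\Sigma$. Then $\cN_\nu(\breve P)$ and $\cN_{n-\nu}(\breve P^*)$ are both nonzero. Suppose that $\nu\ge n/2$. Since $\rho$ is bounded, the kernel of $P_0$ is contained in the kernel for the smaller weight $n/2-n/p$, which is finite-dimensional. By Proposition \ref{prop:upper}, the range of $P_0$ is not closed. If $\nu\le n/2$, the same argument applies to $P_0^*$. Lemmas \ref{lem:duality} and \ref{lem:reduction} finish the proof.
\end{proof}

\begin{remark}\label{rem:L2}
Suppose that $P$ is formally self-adjoint. Then so is $\breve P$, by \eqref{eq:coeff}. The hypothesis of \cite{Lee,WAH} is that $\|u\|_{L^2}\le C\|Pu\|_{L^2}$ for all $u$ compactly supported outside some compact set. By Lemma \ref{lem:local}, this is condition (3) of Proposition \ref{prop:upper} for $p=q=2$ and $\delta=0$. It is therefore equivalent to $\cN_{n/2}(\breve P)=0$, and hence to invertibility of $\breve P$.
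\end{remark}

\section{Metrics of Sobolev class}\label{sec:sobolev}

Let $M$ be the interior of a compact manifold $\overline M$ with smooth defining function $\rho$. Suppose that $\bar g=\rho^2g$ extends to a continuous metric with $|d\rho|_{\bar g}=1$ on $\partial M$, and define $\Phi_z$ by \eqref{eq:affine}. Fix $1<q_0<\infty$ and $\sigma_0>(n+1)/q_0$, and assume that
\begin{equation}\label{eq:rough}
g\in H^{\sigma_0,q_0}_\loc(M),\qquad \Phi_z^*g\to\breve g\ \text{ in }H^{\sigma_0,q_0}_\loc(\bbH).
\end{equation}
Both classes of metrics in \cite{ALM} satisfy \eqref{eq:rough}. Indeed, their definitions force the derivatives of $\bar g_{ab}\circ\Phi_z$ of some integer order $j$, $1\le j\le\sigma_0$, to tend to zero in $H^{\sigma_0-j,q_0}_\loc$, while $\bar g_{ab}\circ\Phi_z\to\delta_{ab}$ locally uniformly. Unlike those classes, \eqref{eq:rough} imposes no modulus of continuity at the boundary.

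As in \cite{ALM}, we take $P$ to be geometric, elliptic of order $m$, and \Defn{scale natural}. This means that each term of $Pu$ contains at most $m$ derivatives in total, where $\nabla^i\Riem$ counts as $i+2$. The operator is interpreted through its coordinate expression, and $P^*$ is again scale natural. A pair $(\sigma,q)$ with $1<q<\infty$ is \Defn{compatible} if
\[
m-\sigma_0\le\sigma\le\sigma_0,\qquad
\frac1{q_0}-\frac{\sigma_0}{n+1}\le\frac1q-\frac{\sigma}{n+1}\le\frac1{q_0'}-\frac{m-\sigma_0}{n+1}.
\]
The set of compatible pairs is convex in the variables $(\sigma,1/q)$ and is invariant under $(\sigma,q)\mapsto(m-\sigma,q')$. If it is nonempty, it contains $(m/2,2)$.

Choose $\Phi_z$ to depend piecewise continuously on $z$, and extend the family in the same way over the remaining compact set using smooth charts. Put
\[
Nu(z)=\|\Phi_z^*u\|_{H^{\sigma,q}(B_1)},\qquad N'f(z)=\|\Phi_z^*f\|_{H^{\sigma-m,q}(B_1)} .
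\]
The norm $\|Nu\|_{L^p_\delta}$ defines a space $H^{\sigma,q}_{p,\delta}$. For $p=q$ and $p=\infty$ these are the spaces $H^{\sigma,q}_\delta$ and $X^{\sigma,q}_\delta$ of \cite{ALM}.

\begin{theorem}\label{thm:rough}
Under these assumptions, for every compatible $(\sigma,q)$, Theorems \ref{thm:main}--\ref{thm:criterion} hold for
\[
P\colon H^{\sigma,q}_{p,\delta}\to H^{\sigma-m,q}_{p,\delta},\qquad 1\le p\le\infty,\quad \nu=\delta+n/p,
\]
where the $L^2$ kernel is understood as the kernel in $H^{m/2,2}_0$.
\end{theorem}

We use the following local facts, which hold whenever $(\sigma,q)$ is compatible; see \cite[\S2]{HMT} and \cite[\S8]{ALM}.
\begin{enumerate}
\item[(a)] Functions in $H^{\sigma_0,q_0}$ are multipliers on $H^{\sigma,q}$ and $H^{\sigma-m,q}$. A product of a smooth function of $g$ with derivatives of $g$ of total order $j\le m$ lies in $H^{\sigma_0-j,q_0}$ and depends continuously on $g\in H^{\sigma_0,q_0}$.
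\item[(b)] Let $A=\sum_{|\gamma|\le m}a_\gamma\partial^\gamma$ with $a_\gamma\in H^{\sigma_0-m+|\gamma|,q_0}$, and let $\chi$ be a smooth cutoff. Then $A\colon H^{\sigma,q}\to H^{\sigma-m,q}$ and $[A,\chi]\colon H^{\sigma-1,q}\to H^{\sigma-m,q}$ are bounded in terms of the norms of the coefficients.
\item[(c)] If $A$ is elliptic, $u$ lies locally in some compatible space, and $Au\in H^{\sigma-m,q}_\loc$, then $u\in H^{\sigma,q}_\loc$. Its interior norm is bounded by a multiple of $\|Au\|_{H^{\sigma-m,q}}+\|u\|_{H^{\sigma-1,q}}$, taken on a larger domain.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Formula \eqref{eq:profile} and Lemma \ref{lem:schur} use only the locally uniform convergence of $\Phi_z^*g$. The transition maps between the charts \eqref{eq:affine} are uniformly smooth, and the changes of orthonormal frame are uniformly bounded in $H^{\sigma_0,q_0}$, so (N1) follows from (a). Property (N2) follows from \eqref{eq:rough}, (a), and (b), and (N3) follows from (c). Lemma \ref{lem:transfer} and Proposition \ref{prop:upper} were deduced from these properties alone, so they remain valid.

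For $p<\infty$, a partition of unity and the local duality of Bessel potential spaces identify the dual of $H^{\sigma,q}_{p,\delta}$ with $H^{-\sigma,q'}_{p',-\delta}$. Green's formula holds by (a), (b), and approximation of $g$ by smooth metrics. Hence one of the bounded maps
\[
P\colon H^{\sigma,q}_{p,\delta}\to H^{\sigma-m,q}_{p,\delta},\qquad
P^*\colon H^{m-\sigma,q'}_{p',-\delta}\to H^{-\sigma,q'}_{p',-\delta}
\]
is the adjoint of the other, and the conclusion of Lemma \ref{lem:duality} holds for this pair. Lemma \ref{lem:reduction} is not needed.

It remains to check that the kernel does not depend on $(\sigma,q)$, which is the first step of Lemma \ref{lem:kernel}. By (c), a solution lies locally in every compatible space. For distant $z$, property (N2) and the elliptic estimate for $\breve P$ give
\[
\|\chi v\|_{H^{\sigma,q}}\le C\big(\|P_z(\chi v)\|_{H^{\sigma-m,q}}+\|\chi v\|_{H^{\sigma-1,q}}\big)
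\]
for a fixed cutoff $\chi$, with $C$ independent of $z$. If $P_zv=0$, then $P_z(\chi v)=[P_z,\chi]v$. By (b), the $H^{\sigma,q}$ norm of $v$ on a ball is then uniformly bounded by its $H^{\sigma-1,q}$ norm on a larger ball.

Join two compatible pairs by a segment in the $(\sigma,1/q)$ plane. Subdivide it so finely that $H^{\sigma_j,q_j}\subset H^{\sigma_{j+1}-1,q_{j+1}}$ locally at each step. Finitely many applications of the last estimate bound one local norm of a solution by the other on a larger ball, uniformly in $z$. Thus Lemma \ref{lem:kernel} holds. The deductions of Theorems \ref{thm:main}--\ref{thm:criterion} in \S\ref{sec:fredholm} now apply without change.
\end{proof}

\end{document}
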